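\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{propos}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{quest}[theorem]{Question}

\title{Multiple roots of volume polynomials of non-rigid polyhedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By theorems of Sabitov and Gaifullin, the volume of a simplicial polyhedron in~$\R^n$, $n\ge3$, is a root of a monic polynomial whose coefficients are polynomials in the squared edge lengths. Sabitov conjectured that this root is multiple whenever the polyhedron is infinitesimally flexible. We show that the conjecture is false for self-intersecting polyhedra, already in genus~$2$ in~$\R^3$, and that it is true for embedded polyhedra of every dimension and topological type. For an embedded $2$-sphere with $k$ independent non-trivial infinitesimal flexes we prove that the multiplicity is at least~$2^k$, which is sharp. We also prove that almost every projective image of an embedded polyhedron is rigid.
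\end{abstract}

\maketitle

\section{Introduction}

Glue two tetrahedra of volumes $V_1$ and~$V_2$ along a face. The edge lengths of the resulting bipyramid leave four possibilities for its oriented volume, namely $\pm V_1\pm V_2$. These are the roots of the polynomial
\begin{equation}\label{eq_quartic}
(T^2-V_1^2-V_2^2)^2-4V_1^2V_2^2,
\end{equation}
whose coefficients are polynomials in the squared edge lengths. Now push one apex into the plane of the common face. The roots merge in pairs. At the same moment the polyhedron becomes infinitesimally flexible, because a normal displacement of this apex preserves all edge lengths to first order. We study whether this is a general law:

\textit{Does an infinitesimal flex force the volume to be a multiple root? Do several flexes force a higher multiplicity?}

Let $K$ be an oriented closed $(n-1)$-dimensional pseudo-manifold with vertices $1,\dots,m$, where $n\ge3$. Its simplices of dimensions $n-1$ and $n-2$ are called \textit{facets} and \textit{ridges}. Thus every simplex lies in a facet, every ridge lies in exactly two facets, and one can pass from any facet to any other through ridges. A \textit{polyhedron} of type~$K$ is a map $K\to\R^n$ that is affine on each simplex. We identify it with the list $p=(p_1,\dots,p_m)$ of the images of the vertices, and call it \textit{embedded} if the map is injective. Its \textit{volume} is
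$$
V(p)=\frac1{n!}\sum_{[i_1\dots i_n]}\det(p_{i_1},\dots,p_{i_n}),
$$
the sum being over the positively oriented facets. We write $\ell(p)$ for the list of squared edge lengths.

A \textit{volume polynomial} for~$K$ is a polynomial $Q(T,\ell)$, monic in~$T$, such that
\begin{equation}\label{eq_Q}
Q(V(p),\ell(p))=0\quad\text{for all polyhedra $p$ of type $K$.}
\end{equation}
We denote by $\mu_Q(p)$ the multiplicity of the root~$V(p)$ of $Q(T,\ell(p))$.

An \textit{infinitesimal flex} of~$p$ is a list of vectors $q=(q_1,\dots,q_m)$ with $(p_i-p_j,q_i-q_j)=0$ for all edges~$[ij]$. It is \textit{trivial} if $q_i=Ap_i+b$ for a skew-symmetric matrix~$A$ and a vector~$b$. Let $k(p)$ be the dimension of the space of infinitesimal flexes modulo the trivial ones. A polyhedron is \textit{flexible} if it has a continuous deformation that preserves the edge lengths and is not induced by motions of~$\R^n$, and \textit{rigid} otherwise.

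\begin{theorem}\label{th_embedded}
Let $p$ be an embedded polyhedron in~$\R^n$, $n\ge3$, with $k(p)\ge1$, and let $Q$ be any volume polynomial for its type~$K$. Then:
\begin{enumerate}
\item $\mu_Q(p)\ge2$;
\item if $K$ is a $2$-sphere, then $\mu_Q(p)\ge2^{k(p)}$.
\end{enumerate}
The second bound is attained for every value of~$k(p)$.
\end{theorem}

Most self-intersections are harmless: it is enough that the facets be non-degenerate and that no two ridges overlap, see Lemma~\ref{lem_regular} and Theorem~\ref{th_regular}. With no assumption on~$p$, the answer depends on the topology and on the dimension.

\begin{theorem}\label{th_general}
\textup{(1)} If $K$ is a $2$-sphere, then $\mu_Q(p)\ge2$ for every volume polynomial~$Q$ and every polyhedron~$p$ with $k(p)\ge1$.

\textup{(2)} There is a flexible polyhedron of genus~$2$ in~$\R^3$, with distinct vertices and non-degenerate facets, whose volume is a simple root of a volume polynomial of the least possible degree. For every $n\ge4$ there is such a polyhedron in~$\R^n$ whose type is an $(n-1)$-sphere.
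\end{theorem}

Volume polynomials were discovered by Sabitov~\cite{Sab96,Sab98}, who deduced from their existence that a flexible polyhedron in~$\R^3$ keeps its volume. Connelly, Sabitov, and Walz~\cite{CSW97} gave a proof by means of places, and Gaifullin~\cite{Gai14a,Gai14b} proved existence for all $n\ge4$. For $n=3$, the implication $k(p)\ge1\Rightarrow\mu_Q(p)\ge2$ is the conjecture listed as open problem~6 in Sabitov's survey~\cite{Sab11}.

In the preprint~\cite{Sab17} Sabitov presented a proof of this conjecture for polyhedra in~$\R^3$ of arbitrary combinatorial type. Theorem~\ref{th_general}(2) shows that the statement cannot hold for all self-intersecting polyhedra, and we do not rely on that preprint. The inequality $\mu_Q\ge2$ for $n=3$ in Theorems~\ref{th_embedded}(1) and~\ref{th_general}(1) is thus Sabitov's statement, proved here under explicit hypotheses. To our knowledge, the counterexamples, the case $n\ge4$, and the bound~$2^{k(p)}$ are new.

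The difficulty is the following. Differentiating~\eqref{eq_Q} along an infinitesimal flex~$q$ gives
\begin{equation}\label{eq_diff}
\frac{\partial Q}{\partial T}(V(p),\ell(p))\cdot dV_p(q)=0 .
\end{equation}
So the root is multiple if $dV_p(q)\ne0$, and such flexes exist by an example of Alexandrov~\cite{Ale89}. But \eqref{eq_diff} says nothing when the volume is stationary, as it is along every actual flexion. We use the classical fact, due to Darboux and Sauer, that infinitesimal flexes can be transported by projective maps (see~\cite{Izm09}). We compute the variation of the volume in a three-parameter family of projective images of~$p$, and find that it vanishes identically only for trivial flexes. The bound~$2^{k(p)}$ needs one more property of this family.

\begin{theorem}\label{th_rigid}
Let $p$ be an embedded polyhedron in~$\R^n$, $n\ge3$, and suppose that the origin is not in the affine hull of any ridge. Then for almost every $h\in\R^n$ with $1+(h,p_i)>0$ for all~$i$, the polyhedron with vertices $p_i/(1+(h,p_i))$ is rigid.
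\end{theorem}

Gluck~\cite{Glu75} and Fogelsanger~\cite{Fog88} proved that a polyhedron becomes rigid when all its vertices are perturbed generically. In Theorem~\ref{th_rigid} only $n$ parameters are used, and all collinearities and coplanarities are kept. The proof takes residues of the Schl\"afli formula at the places of a curve of complex polyhedra. This idea comes from Gaifullin and Ignashchenko~\cite{GI18}. The resulting criterion, that a polyhedron in~$\R^3$ with rationally independent edge lengths is rigid, is due to Alexandrov~\cite{Ale19}; see~\cite{GGLS22} for a refinement.

Our results leave two questions.

\begin{quest}
Does Theorem~\ref{th_general}(1) hold when $K$ is a $2$-torus?
\end{quest}

\begin{quest}
For embedded polyhedra of a fixed positive genus in~$\R^3$, must $\mu_Q(p)$ tend to infinity with~$k(p)$?
\end{quest}

\section{Examples}\label{sec_examples}

Suppose that any two vertices of~$K$ are joined by an edge. Then $V^2$ is a polynomial in~$\ell$. Indeed, place one vertex at the origin. A product of two determinants in the formula for~$V$ is a determinant of inner products $(p_i,p_j)$, and these are linear in~$\ell$.

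We first show that the bound~$2^{k(p)}$ is sharp. Let $K$ be obtained from the boundary of a tetrahedron by $k$ successive subdivisions of a triangle into three. Then $V=V_0+\dots+V_k$, where each~$V_j$ is the oriented volume of a tetrahedron whose edges are edges of~$K$, and $V_0$ belongs to the initial one. The product
$$
Q=\prod\,(T\pm V_0\pm V_1\pm\dots\pm V_k)
$$
over all choices of signs is even in each~$V_j$, so it is a volume polynomial. Carry out all the subdivisions inside one face of a non-degenerate tetrahedron. We get an embedded polyhedron~$p$ with $V_0\ne0$ and $V_1=\dots=V_k=0$, so $\mu_Q(p)=2^k$. The normal displacements of the new vertices show that $k(p)\ge k$. Hence equality holds in Theorem~\ref{th_embedded}(2), and $k(p)=k$.

We turn to the counterexamples. They are built from a connected oriented triangulated $(n-1)$-manifold~$L$ in which any two vertices are adjacent, a facet~$\sigma$ of~$L$, and a polyhedron~$x$ of type~$L$ with the following property:
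\begin{itemize}
\item[($*$)] the vertices of~$x$ are distinct, the vertices of~$\sigma$ span an $(n-2)$-plane~$\Pi$ that contains no other vertex, all other facets are non-degenerate, and $V(x)\ne0$.
\end{itemize}

For $n=3$, let $L$ be the torus with vertex set~$\Z/7$ and facets $\{i,i+1,i+3\}$ and $\{i,i+2,i+3\}$. Let $\sigma=\{0,1,3\}$. Consider the linear space of polyhedra~$x$ with $x_0,x_1,x_3$ on the first coordinate axis. On this space $V$ is a non-zero polynomial, since it contains the monomials of $\det(x_2,x_4,x_5)$, which come from one facet only. So a generic point of this space satisfies~($*$).

For $n\ge4$, write $\R^n=\R^2\oplus\R^{n-2}$. Take non-degenerate simplices $[u_0u_1u_2]$ in~$\R^2$ and $[w_0\dots w_{n-2}]$ in~$\R^{n-2}$ such that the origin is the barycentre of both $[u_0u_1]$ and $[w_0\dots w_{n-3}]$. Let $L$ be the join of their boundaries, which is a sphere, and let $\sigma=[u_0u_1w_0\dots w_{n-3}]$. A facet of~$L$ is degenerate exactly when the affine hulls of both its factors contain the origin, that is, only for~$\sigma$. Moreover,
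$$
n!\,V=\pm\det(u_1-u_0,\,u_2-u_0,\,w_1-w_0,\dots,w_{n-2}-w_0)\ne0 .
$$
So ($*$) holds.

\begin{proof}[Proof of Theorem~\textup{\ref{th_general}(2)}]
Take two oppositely oriented copies of~$L$, remove the interior of~$\sigma$ from both, and glue them along~$\partial\sigma$. The result~$K$ is a surface of genus~$2$ with $11$ vertices if $n=3$, and a sphere if $n\ge4$. For every polyhedron of type~$K$ we have $V=V_1+V_2$, where $V_1$ and~$V_2$ are the volumes of the two copies of~$L$. Since $V_1^2$ and~$V_2^2$ are polynomials in~$\ell$, formula~\eqref{eq_quartic} defines a volume polynomial~$Q$. Its degree is the least possible: reflecting the halves of a generic polyhedron in the hyperplane of~$\sigma$ preserves~$\ell$ and gives four distinct volumes $\pm V_1\pm V_2$.

Realize the first copy by~$x$. Realize the second by the image of~$x$ under the affine map that fixes~$\Pi$ pointwise and stretches both normal directions by a factor $c>1$. For all but finitely many~$c$ the vertices of the resulting polyhedron~$p$ are distinct, and all its facets are non-degenerate. Rotate the second half about~$\Pi$ while the first half, which spans~$\R^n$, stays fixed. This is a flexion, and its velocity is a non-trivial infinitesimal flex. However, $V_2=-c^2V_1\ne0$, and therefore
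$$
\frac{\partial Q}{\partial T}(V(p),\ell(p))=8V_1V_2(V_1+V_2)\ne0 .\qedhere
$$
\end{proof}

\section{Notation}\label{sec_notation}

We shall also use \textit{complex polyhedra} $p\in(\C^n)^m$. The inner product is extended to~$\C^n$ bilinearly, and $V$, $\ell$, $\mu_Q$, and infinitesimal flexes are defined by the same formulas. Identity~\eqref{eq_Q} remains true. The functions $V$ and~$\ell$ are invariant under the group $G=SO(n,\C)\ltimes\C^n$ of complex motions. Each set $\{p:\mu_Q(p)\ge r\}$ is closed, since it is given by the vanishing of derivatives of~$Q$. A \textit{Killing field} is a map $x\mapsto Ax+b$ with $A$ skew-symmetric.

For $h\in\C^n$ put $\lambda_i=1+(h,p_i)$. When all $\lambda_i\ne0$, we define
\begin{equation}\label{eq_proj}
p_i^h=\frac{p_i}{\lambda_i},\qquad
q_i^h=\frac{q_i+(q_i,p_i)h}{\lambda_i},\qquad
\varphi_F(h)=\prod_{i\in F}\frac1{\lambda_i},
\end{equation}
where $q$ is an infinitesimal flex of~$p$ and $F$ is a ridge. Since $(q_i^h,p_i)=(q_i,p_i)$, the linear map $q\mapsto q^h$ is injective. For a real polyhedron, $|F|$ denotes the $(n-2)$-dimensional volume of the ridge~$F$.

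\begin{defin}
A complex polyhedron~$p$ is \textit{admissible} if
\begin{enumerate}
\item[(A1)] the vertices of each facet are affinely independent;
\item[(A2)] for each ridge~$F$, the Gram matrix of the vectors $p_i$, $i\in F$, is non-singular;
\item[(A3)] the rational functions~$\varphi_F(h)$ are linearly independent over~$\C$.
\end{enumerate}
\end{defin}

Admissible polyhedra form an open set. For (A3) this holds because independence is witnessed by a non-zero determinant of values at finitely many points~$h$.

\begin{lem}\label{lem_regular}
\textup{(a)} Let $p$ be a real polyhedron with non-degenerate facets in which any two ridges meet in a set of dimension less than $n-2$. If the origin is not in the affine hull of any ridge, then $p$ is admissible.

\textup{(b)} A complex polyhedron in~$\C^3$ with no three vertices on a line becomes admissible after a generic translation.
\end{lem}

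\begin{proof}
(a) Conditions (A1) and (A2) are clear. For small real~$h$, Feynman's formula for the integral over a simplex reads
$$
\varphi_F(h)=\frac1{|F|}\int_F\frac{dx}{(1+(h,x))^{n-1}} .
$$
Suppose that $\sum c_F\varphi_F=0$. Let $\omega$ be the sum of the volume measures of the ridges with coefficients $c_F/|F|$. Expanding in powers of~$h$, we get $\int(h,x)^j\,d\omega=0$ for all $h$ and all $j\ge0$. Powers of linear forms span all polynomials, and $\omega$ has compact support, so $\omega=0$. As the ridges do not overlap, all~$c_F$ vanish.

(b) Condition (A1) is clear. For an edge~$[ij]$ with $e=p_j-p_i\ne0$, the Gram determinant after translation by~$y$ is $(e,e)(p_i+y,p_i+y)-(e,p_i+y)^2$. This is a non-zero polynomial in~$y$, so (A2) holds for generic~$y$. Then the line through $p_i$ and~$p_j$ misses the origin. Hence there is an~$h_0$ at which $\lambda_i=\lambda_j=0$ and all other~$\lambda_s$ are non-zero. Multiplying a relation $\sum c_F\varphi_F=0$ by~$\lambda_i\lambda_j$ and evaluating at~$h_0$, we get $c_{[ij]}=0$.
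\end{proof}

Fix a facet~$\sigma_0$. For a real polyhedron~$p$ with non-degenerate facets, let $\Sigma(p)$ be the algebraic set of complex polyhedra~$x$ such that $\ell(x)=\ell(p)$ and $x_i=p_i$ for $i\in\sigma_0$. We call~$p$ \textit{isolated} if it is an isolated point of~$\Sigma(p)$. An isolated polyhedron is rigid.

\section{Main result}\label{sec_main}

By Lemma~\ref{lem_regular}(a), an embedded polyhedron is admissible after a translation. So the inequalities of Theorem~\ref{th_embedded} are contained in the next statement.

\begin{theorem}\label{th_regular}
Let $p$ be an admissible complex polyhedron of type~$K$, and let $Q$ be a volume polynomial for~$K$.
\begin{enumerate}
\item If $p$ has a non-trivial infinitesimal flex, then $\mu_Q(p)\ge2$.
\item If $p$ is real and $K$ is a $2$-sphere, then $\mu_Q(p)\ge2^{k(p)}$.
\end{enumerate}
\end{theorem}

The argument rests on two lemmas, whose proofs occupy Sections~\ref{sec_variation} and~\ref{sec_isolated}.

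\begin{lem}\label{lem_variation}
Let $q$ be an infinitesimal flex of an admissible complex polyhedron~$p$. Then $q^h$ is an infinitesimal flex of~$p^h$. If $dV_{p^h}(q^h)=0$ for all~$h$ near~$0$, then $q$ is trivial.
\end{lem}

\begin{lem}\label{lem_isolated}
Let $p$ be an admissible real polyhedron. Then $p^h$ is isolated for almost every~$h$ in the domain $\Omega=\{h\in\R^n:\lambda_i>0\text{ for all }i\}$.
\end{lem}

Theorem~\ref{th_rigid} follows at once from Lemmas~\ref{lem_regular}(a) and~\ref{lem_isolated}. We now treat isolated spheres.

\begin{propos}\label{propos_degree}
Let $K$ be a $2$-sphere, and let $p$ be an admissible isolated real polyhedron of type~$K$. Then $\mu_Q(p)\ge2^{k(p)}$ for every volume polynomial~$Q$.
\end{propos}

\begin{proof}
Let $\sigma_0=[123]$. Let $E$ be the complex affine space of polyhedra~$x$ such that $x_1=p_1$, the point~$x_2$ is on the line~$p_1p_2$, and $x_3$ is in the plane~$p_1p_2p_3$. Its dimension is $N=3m-6$, which is also the number of edges of~$K$. The trivial infinitesimal flexes of~$p$ form a $6$-dimensional complement to the direction space of~$E$. Choose a ball $E'\subset E$ about~$p$ in which every polyhedron has this property and is admissible. Then the map $G\times E\to\C^{3m}$, $(g,x)\mapsto gx$, is locally biholomorphic at $(\mathrm{id},x)$ for all $x\in E'$.

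\textsl{Counting the nearby polyhedra.}
Near~$p$, the fibre of $\ell\colon E\to\C^N$ through~$p$ coincides with~$\Sigma(p)$, so $p$ is isolated in it. Hence there are neighbourhoods $U\subset E'$ of~$p$ and $B$ of~$\ell(p)$ such that $\ell\colon U\to B$ is a proper branched covering and $p$ is the only preimage of~$\ell(p)$. Its degree~$D$ is the multiplicity of~$p$ as a solution of the system $\ell(x)=\ell(p)$.

The differential of $\ell|_E$ at~$p$ has corank $k=k(p)$. By the implicit function theorem, the system reduces to $k$ equations in $k$ unknowns, each vanishing to order at least~$2$. The multiplicity of an isolated solution is at least the product of the orders of the equations~\cite[Cor.~12.4]{Ful98}. Therefore $D\ge2^k$.

\textsl{The volume separates the sheets.}
Let $\xi$ and~$\eta$ be two different holomorphic inverses of $\ell\colon U\to B$ over a ball $B'\subset B$ consisting of regular values. We claim that $V\circ\xi\not\equiv V\circ\eta$.

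Assume the contrary, and let $x\ne y$ be the values of $\xi$ and~$\eta$ at some point of~$B'$. Any complex polyhedra $x'$ near~$x$ and $y'$ near~$y$ with $\ell(x')=\ell(y')=l$ are obtained from $\xi(l)$ and~$\eta(l)$ by complex motions. Hence
\begin{equation}\label{eq_equal}
V(x')=V(y')\quad\text{whenever $(x',y')$ is near $(x,y)$ and $\ell(x')=\ell(y')$.}
\end{equation}
For any $s$ and~$q$, the equality $\ell(s+q)=\ell(s-q)$ holds if and only if $q$ is an infinitesimal flex of~$s$. This is the classical averaging principle; its combination with projective maps goes back to Pogorelov, see~\cite{CW10,Izm09}.

Put $s=(x+y)/2$ and $q=(x-y)/2$. Then $s\in E'$, and $q$ is an infinitesimal flex of~$s$. Form $s^h$ and~$q^h$ by~\eqref{eq_proj} with $s$ in place of~$p$. By Lemma~\ref{lem_variation}, the polyhedra $s^h\pm tq^h$ have equal edge lengths for all $t\in\C$. For $(h,t)$ near~$(0,1)$, they are close to $x$ and~$y$, so \eqref{eq_equal} gives
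$$
V(s^h+tq^h)-V(s^h-tq^h)=0 .
$$
The left-hand side is a polynomial in~$t$, so it vanishes for all~$t$. Differentiating at $t=0$, we get $dV_{s^h}(q^h)=0$ for all~$h$ near~$0$. By Lemma~\ref{lem_variation}, $q$ is a trivial infinitesimal flex of~$s$. But $q$ is parallel to~$E$, so $q=0$ by the choice of~$E'$. This contradicts $x\ne y$ and proves the claim.

It follows that there is a sequence $l_j\to\ell(p)$ such that each~$l_j$ has $D$ preimages in~$U$ with pairwise distinct volumes. These preimages tend to~$p$. So the monic polynomial $Q(T,l_j)$ has $D$ distinct roots tending to~$V(p)$, and $\mu_Q(p)\ge D\ge2^k$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{th_regular}}]
(1) Let $q$ be a non-trivial infinitesimal flex. By Lemma~\ref{lem_variation}, there are arbitrarily small~$h$ with $dV_{p^h}(q^h)\ne0$. For these, \eqref{eq_diff} gives $\mu_Q(p^h)\ge2$. Letting $h\to0$, we get $\mu_Q(p)\ge2$.

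(2) By Lemma~\ref{lem_isolated}, there are arbitrarily small real~$h$ for which $p^h$ is admissible and isolated. The map $q\mapsto q^h$ is injective, and the trivial infinitesimal flexes of both $p$ and~$p^h$ form $6$-dimensional spaces. Hence $k(p^h)\ge k(p)$. Proposition~\ref{propos_degree} gives $\mu_Q(p^h)\ge2^{k(p)}$, and again we let $h\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{th_general}(1)}]
Suppose first that the vertices of~$p$ are not all on a line. Then the trivial infinitesimal flexes of~$p$ form a $6$-dimensional space. Choose a complement $E_0\subset\C^{3m}$ to it; it is also a complement for all nearby complex polyhedra~$x$. Since $K$ has $3m-6$ edges, such an~$x$ has a non-trivial infinitesimal flex if and only if the polynomial $\Delta(x)=\det(d\ell_x|_{E_0})$ vanishes.

We have $\Delta(p)=0$, and the zero set of~$\Delta$ has dimension at least $3m-1$ at~$p$. The polyhedra with three collinear vertices form an algebraic set of dimension $3m-2$. So $p$ is a limit of complex polyhedra~$x$ with $\Delta(x)=0$ and with no three vertices on a line. For these, $\mu_Q(x)\ge2$ by Lemma~\ref{lem_regular}(b) and Theorem~\ref{th_regular}(1). Hence $\mu_Q(p)\ge2$.

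If all vertices of~$p$ are on a line, then $p$ is a limit of real polyhedra whose vertices span a plane. For such a polyhedron the displacements normal to the plane form a space of infinitesimal flexes of dimension $m\ge4$, in which the trivial ones have dimension~$3$. So the first case applies, and we pass to the limit.
\end{proof}

\section{Proof of Lemma~\ref{lem_variation}}\label{sec_variation}

\textsl{Killing fields of facets.}
For each facet~$\sigma$ there is a Killing field $X_\sigma(x)=A_\sigma x+b_\sigma$ with $X_\sigma(p_i)=q_i$ for all $i\in\sigma$. To see this, fix $r\in\sigma$ and put $u_i=p_i-p_r$, $v_i=q_i-q_r$ for the other vertices of~$\sigma$. The flex equations give $(u_i,v_j)+(u_j,v_i)=0$ for all $i,j$. By~(A1), the~$u_i$ can be completed to a basis. So there is a skew-symmetric bilinear form~$\psi$ on~$\C^n$ with $\psi(u_i,y)=(v_i,y)$ for all~$y$. Define $A_\sigma$ by $(A_\sigma x,y)=\psi(x,y)$, and put $b_\sigma=q_r-A_\sigma p_r$.

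\textsl{The variation of the volume.}
For an oriented facet $\sigma=[i_1\dots i_n]$, the derivative of $\det(p_{i_1},\dots,p_{i_n})$ in the direction~$q$ equals
$$
\tr A_\sigma\cdot\det(p_{i_1},\dots,p_{i_n})+\sum_{j=1}^n(-1)^{j-1}\det(b_\sigma,p_{i_1},\dots,\widehat{p_{i_j}},\dots,p_{i_n}),
$$
and $\tr A_\sigma=0$. Order the vertices of each ridge~$F$, and let $p_F$ be the corresponding list of $n-1$ vectors. The oriented ridge~$F$ enters the boundary of one facet~$\sigma$ with sign~$+$ and that of another facet~$\tau$ with sign~$-$. Put $A_F=A_\sigma-A_\tau$ and $b_F=b_\sigma-b_\tau$. Summing over the facets, we obtain
\begin{equation}\label{eq_dV}
n!\,dV_p(q)=\sum_F\det(b_F,p_F).
\end{equation}

\textsl{Projective images.}
Consider the Killing field
$$
X^h_\sigma(y)=A_\sigma y+(b_\sigma,y)h-(h,y)b_\sigma+b_\sigma .
$$
For $i\in\sigma$ we have $1-(h,p_i^h)=1/\lambda_i$ and $(b_\sigma,p_i)=(q_i,p_i)$. Hence
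$$
X^h_\sigma(p_i^h)=\frac{A_\sigma p_i+(b_\sigma,p_i)h+b_\sigma}{\lambda_i}=q_i^h .
$$
Every edge lies in a facet, so $q^h$ is an infinitesimal flex of~$p^h$. The constant term of~$X_\sigma^h$ is still~$b_\sigma$. Thus formula~\eqref{eq_dV}, applied to $p^h$ and~$q^h$, becomes
\begin{equation}\label{eq_dVh}
n!\,dV_{p^h}(q^h)=\sum_F\det(b_F,p_F)\,\varphi_F(h).
\end{equation}

Suppose that \eqref{eq_dVh} vanishes for all~$h$ near~$0$. By~(A3), $\det(b_F,p_F)=0$ for every ridge~$F$. By~(A2), the vectors $p_i$, $i\in F$, span an $(n-1)$-dimensional subspace~$W_F$ on which the inner product is non-degenerate. So $b_F\in W_F$.

On the other hand, $A_Fp_i+b_F=0$ for $i\in F$. Taking the inner product with~$p_i$, we get $(b_F,p_i)=0$. Hence $b_F\in W_F\cap W_F^{\perp}=0$. Then $A_F$ vanishes on~$W_F$, so its rank is at most~$1$. A skew-symmetric matrix has even rank, so $A_F=0$.

Thus any two facets with a common ridge have the same Killing field. Since $K$ is a pseudo-manifold, all the fields~$X_\sigma$ coincide, and $q$ is trivial. \qed

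\section{Proof of Lemma~\ref{lem_isolated}}\label{sec_isolated}

Lemma~\ref{lem_isolated} is the combination of the next two statements. We write $|F|_h$ for the volume of the ridge~$F$ in~$p^h$. For $h\in\Omega$ the facets of~$p^h$ are non-degenerate, being projective images of non-degenerate simplices.

\begin{lem}\label{lem_independent}
Let $p$ be an admissible real polyhedron. For almost every $h\in\Omega$ the numbers~$|F|_h$ are linearly independent over~$\Q$.
\end{lem}

\begin{proof}
Let $W_F\subset\R^n$ be the span of the vectors $p_i$, $i\in F$, and let $\pi_F$ be the orthogonal projection onto it. By~(A2) there is a unique $a_F\in W_F$ with $(a_F,p_i)=1$ for all $i\in F$. Then $(a_F+\pi_Fh,\,p_i^h)=1$ for all $i\in F$. So in~$p^h$ the affine hull of~$F$ is at distance $1/|a_F+\pi_Fh|$ from the origin. When we pass from $p$ to~$p^h$, the volume of the cone over~$F$ with apex at the origin is multiplied by~$\varphi_F(h)$. Therefore
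\begin{equation}\label{eq_ridge}
|F|_h=\frac{|F|}{|a_F|}\,\varphi_F(h)\sqrt{R_F(h)},\qquad R_F(h)=|a_F+\pi_Fh|^2 .
\end{equation}

The quadratic polynomial~$R_F$ is the squared distance from~$h$ to the line $\pi_Fh=-a_F$. This line misses~$\Omega$, since $\lambda_i=0$ on it for $i\in F$. As $n\ge3$, the real zero set of~$R_F$ contains no hyperplane, so $R_F$ is irreducible over~$\R$. Two such polynomials are either equal or non-proportional. Hence no non-empty product of distinct polynomials~$R_F$ is a square in the field~$\R(h)$, and their square roots are linearly independent over~$\R(h)$.

Suppose that $\sum c_F|F|_h=0$ identically on~$\Omega$, with constant~$c_F$. By~\eqref{eq_ridge}, for each polynomial~$R$ the sum of $c_F|F|\varphi_F/|a_F|$ over the ridges with $R_F=R$ is zero. By~(A3), all~$c_F$ vanish. So every non-trivial rational combination of the~$|F|_h$ is a non-zero real analytic function on the convex domain~$\Omega$. Its zero set has measure zero, and there are only countably many such combinations.
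\end{proof}

The second statement is a complex version of Alexandrov's criterion~\cite{Ale19}, obtained by the method of~\cite{GI18}.

\begin{lem}\label{lem_places}
Let $p$ be a real polyhedron with non-degenerate facets whose ridge volumes are linearly independent over~$\Q$. Then $p$ is isolated.
\end{lem}

\begin{proof}
For real polyhedra near~$p$, let $\nu_\sigma$ be the unit normal of a facet~$\sigma$ determined by the orientation. For a ridge $F\subset\sigma$, let $e_{\sigma,F}$ be the outward unit normal to~$F$ within~$\sigma$. If $F=\sigma\cap\tau$, the exterior dihedral angle~$\theta_F$ is defined by
\begin{equation}\label{eq_angle}
\nu_\tau=\cos\theta_F\,\nu_\sigma+\sin\theta_F\,e_{\sigma,F},\qquad
e_{\tau,F}=\sin\theta_F\,\nu_\sigma-\cos\theta_F\,e_{\sigma,F}.
\end{equation}
Differentiate the first equality and take the inner product with~$e_{\tau,F}$. This gives $d\theta_F=-(d\nu_\sigma,e_{\sigma,F})-(d\nu_\tau,e_{\tau,F})$. Since $\sum_{F\subset\sigma}|F|\,e_{\sigma,F}=0$ for each~$\sigma$, we obtain the Schl\"afli formula
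\begin{equation}\label{eq_schlafli}
\sum_F|F|\,d\theta_F=0 .
\end{equation}
All these functions extend holomorphically to a complex neighbourhood of~$p$, and \eqref{eq_angle} and~\eqref{eq_schlafli} remain valid there.

Assume that $p$ is not isolated, and choose an irreducible algebraic curve $C\subset\Sigma(p)$ through~$p$. Along~$C$ the Gram matrix of the edge vectors of each facet is constant. So, on~$C$ near~$p$, the volumes~$|F|$ are constant, $e_{\sigma,F}$ is a fixed linear combination of the edge vectors of~$\sigma$, and $\nu_\sigma$ is a fixed multiple of their vector product. Consequently
$$
u_F=\exp(\sqrt{-1}\,\theta_F)=(\nu_\tau,\nu_\sigma)+\sqrt{-1}\,(\nu_\tau,e_{\sigma,F})
$$
is given there by a polynomial in the coordinates, and defines a non-zero element of the function field~$\C(C)$.

By~\eqref{eq_schlafli}, the rational differential $\sum|F|\,du_F/u_F$ vanishes on an open piece of~$C$, and hence is zero. Its residue at a place~$v$ of $\C(C)$ over~$\C$ is
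$$
\sum_F|F|\ord_v u_F=0 .
$$
The orders are integers, so by the independence assumption they all vanish. A rational function of order zero at every place is constant. Thus all the angles~$\theta_F$ are constant on~$C$ near~$p$.

By~\eqref{eq_angle}, the position of a facet, the angle~$\theta_F$, and the edge lengths determine the position of the adjacent facet. Starting from the fixed facet~$\sigma_0$, we find that $p$ is the only point of~$C$ in a neighbourhood of~$p$. This contradiction proves the lemma, and with it Lemma~\ref{lem_isolated}.
\end{proof}

\end{document}
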